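\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=33truemm]{geometry}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\prism}{\mathbbl{\Delta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ol}{\overline}
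\newcommand{\pr}[1]{{#1\text{-}\prism}}
\newcommand{\qc}[1]{{#1\text{-}q\text{-}\mathrm{crys}}}
\newcommand{\cy}[1]{{#1\text{-}\mathrm{crys}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}

\title{Prismatic and $q$-crystalline sites of higher level\\
for singular schemes and ramified bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $m$-prismatic (resp.\ $m$-$q$-crystalline) topos of an arbitrary $p$-adic formal scheme is equivalent to the prismatic (resp.\ $q$-crystalline) topos of its $m$-th Frobenius twist, and likewise for crystals. This removes all hypotheses on the formal scheme from Li's Frobenius descent. We extend Li's comparison of $m$-prismatic and $(m-1)$-$q$-crystalline crystals to the quasi-syntomic case and show that it is false in general. We also extend the theory to bases with no Frobenius lift. Over a ramified discrete valuation ring with perfect residue field $k$, it recovers Berthelot's crystals of higher level on a $k$-scheme of finite type exactly when that scheme is a local complete intersection.
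\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $p$ be a prime and $m\ge0$ an integer. In \cite{Li21}, Li introduced level $m$ versions of the prismatic and $q$-crystalline sites of Bhatt and Scholze \cite{BS22}, modeled on Berthelot's theory of level $m$ \cite{Ber96,Ber00}. For \emph{smooth and separated} $X$ he obtained the following results.
\begin{enumerate}[label=(\arabic*)]
\item Let $(A,I)$ be a bounded prism, let $X$ be defined over $A/(\phi^m)^{-1}(I)$, and let $X'$ be its base change to $A/I$ along $\phi^m$. Then the $m$-prismatic site of $X$ and the prismatic site of $X'$ have the same topos and the same crystals (Theorems 1.15 and 1.25 of \cite{Li21}).
\item The same holds for the $m$-$q$-crystalline site over a $q$-PD pair (Theorems 2.12 and 2.18 of \cite{Li21}).
\item Over a $q$-PD pair, $m$-prismatic crystals are equivalent to $(m-1)$-$q$-crystalline crystals (Theorem 3.2 of \cite{Li21}).
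\item Over a $q$-PD pair $(D,I)$ with $q=1$ and $p\in I$, the $m$-$q$-crystalline crystals agree with Berthelot's crystals of level $m$ (Section 4 of \cite{Li21}).
\end{enumerate}
Gros, Le Stum and Quir\'os \cite{GLQ22} revisited (1) for $m=1$, again for smooth $X$. They also showed that, for a weaker notion of $q$-PD pair, (3) with $m=1$ holds for every $X$. Yu \cite{Yu24} compared ordinary prismatic and crystalline crystals on local complete intersections over a crystalline prism. In all these results the base carries a Frobenius lift. Berthelot's theory was designed for ramified discrete valuation rings, which have none, and the introduction of \cite{Li21} poses the problem of extending the results to such bases.

In this article we study (1)--(4) without smoothness and without a Frobenius lift on the base. Our results are the following.
\begin{enumerate}[label=(\Alph*)]
\item Statements (1) and (2) hold for \emph{every} $X$, with no smoothness, flatness, finiteness or separatedness assumption, and for all coefficients satisfying flat descent (Theorems \ref{th:pris} and \ref{th:q}).
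\item Statement (3), with Li's definitions, holds in the quasi-syntomic case, and for every $X$ if $q=1$ (Theorem \ref{th:mm1}). It is false in general: it fails for a non-flat complete intersection, and for a finite flat $\Z_p$-algebra (Proposition \ref{pr:counter}).
\item Let $V$ be any $p$-torsion free $p$-complete $m$-PD ring whose PD ideal contains $p$. We define an $(m+1)$-prismatic theory over $V$. It satisfies Frobenius descent for every $X$, and for syntomic $X$ it recovers Berthelot's crystals of level $m$ and their cohomology (Theorem \ref{th:ram}).
\item If $V$ is a discrete valuation ring with perfect residue field $k$ and $X$ is locally of finite type over $k$, the comparison in (C) holds \emph{if and only if} $X$ is a local complete intersection (Theorem \ref{th:lci}).
\end{enumerate}
We do not determine the exact class of $X$ for which (3) holds, and we do not construct a $q$-deformation of the theory in (C).

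The article is organized as follows. In Sections 1 and 2 we prove (A). Li uses smoothness to construct flat envelopes. We use no envelopes: every test object has a flat cover on which $\phi$ is surjective, and on such an object the sites of level $m$ and of level $0$ coincide. In Section 3 we prove (B), using (A) to pass to level $0$. In Section 4 we prove (C), by applying Li's definition to the prism $W(V)$ and changing the structure sheaf along $W(V)\to V$. In Section 5 we deduce (D) from a theorem of commutative algebra: the PD envelope of a $k$-scheme of finite type has $p$-torsion unless the scheme is a local complete intersection. In Section 6 we describe the relation to earlier work.

\section{The \textit{m}-prismatic site of an arbitrary formal scheme}

In this section we set up a formalism common to all our sites and prove the prismatic Frobenius descent. Arrows are written in the direction of ring maps, so presheaves are covariant functors. Completeness means classical completeness unless stated otherwise.

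\begin{defi}
Let $F$ be a presheaf of sets on a site $\cP$. We write $\cP_F$ for the site of pairs $(E,x)$ with $E\in\cP$ and $x\in F(E)$; a family is a cover if it is one in $\cP$. A \emph{coefficient system} is a stack in categories $\cM$ on $\cP$. An \emph{$\cM$-crystal} on $\cP_F$ is a family of objects $\sF(E,x)\in\cM(E)$ with transitive base change isomorphisms. These form the category $\sC(\cP_F,\cM)=\mathrm{Hom}(F,\cM)$.
\end{defi}

If $\{F_i\to F\}$ is jointly locally surjective, then crystals and cohomology on $\cP_F$ are computed by \v{C}ech descent from the fiber products of the $F_i$ over $F$. We use this without further comment.

\begin{defi}\label{def:pris}
Let $(A,I)$ be a bounded prism, and let $\cP$ be the category of bounded prisms $(E,IE)$ over it. A cover is a finite family $\{E\to E_i\}$ such that $E\to\prod E_i$ is $(p,I)$-completely faithfully flat. Put $J_E=(\phi^m)^{-1}(IE)$ and $J=J_A$. Let $X$ be a $p$-adic formal scheme over $A/J$, or more generally any functor from $p$-complete $A/J$-algebras to sets. The \emph{$m$-prismatic site} $(X/A)_{\pr{m}}$ is $\cP_F$ for $F(E)=X(E/J_E)$. For $m=0$ it is the prismatic site $(X/A)_\prism$.
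\end{defi}

\begin{rem}\label{rem:conv}
\begin{enumerate}
\item Li also asks that $x$ factor through an affine open of $X$, which makes no difference (Remarks 1.4 and 1.21 of \cite{Li21}). His covers consist of a single map. Our proofs of Theorems \ref{th:pris} and \ref{th:q} apply verbatim to that topology.
\item The $(p,I)$-complete modules form a coefficient system, by flat descent modulo each $(p,I)^n$, and so do the finite projective modules (Lemma 1.1 of \cite{GLQ22}) and the modules killed by a power of $(p,I)$. They give Li's categories $\sC_\prism$, $\sC^{\rm fp}$ and $\sC^{\rm tors}$.
\item Let $\sF$ be a crystal of complete modules. Its augmented \v{C}ech complex for a cover is the limit of a surjective system of exact complexes, and so is exact. Hence $\sF$ has no higher cohomology on any object, and $R\Gamma(\cP_F,\sF)$ is the derived limit of $\sF$ over the category $\cP_F$. The same applies to the other sites below.
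\end{enumerate}
\end{rem}

\begin{con}\label{con:rho}
Let $X'$ be the base change of $X$ along $\phi^m:A/J\to A/I$. Thus $X'(R)=X(R)$, where an $A/I$-algebra $R$ is viewed over $A/J$ through $\phi^m$. The injection $\phi^m:E/J_E\to E/IE$ gives a map $X(E/J_E)\to X'(E/IE)$, and so gives Li's functor
\[
\rho:(X/A)_{\pr{m}}\to(X'/A)_\prism .
\]
\end{con}

\begin{lem}\label{lem:local}
Let $F\to G$ be a map of presheaves on a site $\cP$. Suppose that every $E\in\cP$ has a cover $E\to E'$ for which $F(E')\to G(E')$ is bijective. Then $\cP_F\to\cP_G$ induces an equivalence of topoi, and an equivalence on $\cM$-crystals for every $\cM$.
\end{lem}
\begin{proof}
Two elements of $F(E)$ with the same image in $G(E)$ agree in $F(E')$, and the image in $G(E')$ of any element of $G(E)$ lifts to $F(E')$. So $F\to G$ induces an isomorphism of associated sheaves $F^a\to G^a$. The topos of $\cP_F$ is the topos of $\cP$ localized at $F^a$ (III, 5.4 of \cite{SGA4}), and $\mathrm{Hom}(F,\cM)=\mathrm{Hom}(F^a,\cM)$ because $\cM$ is a stack.
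\end{proof}

\begin{lem}\label{lem:surj}
Every bounded prism $(E,I)$ has a cover $E\to E'$ such that $\phi:E'\to E'$ is surjective.
\end{lem}
\begin{proof}
For a $\delta$-ring $B$, push out the $\delta$-map $\Z_{(p)}\{x_b:b\in B\}\to B$, $x_b\mapsto b$, along the Frobenius of the free $\delta$-ring. That Frobenius is faithfully flat (Lemma 2.11 of \cite{BS22}). So we get a faithfully flat $\delta$-map $B\to B_1$ with $B\subseteq\phi(B_1)$. Starting from $E$, iterating and taking the union, we obtain a faithfully flat $\delta$-$E$-algebra $E_\infty$ on which $\phi$ is surjective. By Lemma 3.7 of \cite{BS22}, its derived $(p,I)$-completion $E'$ is a bounded prism covering $E$, and is also its classical completion.

We have $\phi((p,I)^nE_\infty)=(p,I^p)^nE_\infty$, since $\phi$ is surjective and $I$ is locally principal. An element of $E'$ is a sum $\sum_{n\ge0}b_n$ with $b_n\in(p,I^p)^nE_\infty$. Write $b_n=\phi(c_n)$ with $c_n\in(p,I)^nE_\infty$. Then $\sum c_n$ converges, and $\phi(\sum c_n)=\sum b_n$.
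\end{proof}

\begin{thm}\label{th:pris}
For every bounded prism $(A,I)$, every $m$ and every $X$, the functor $\rho$ induces an equivalence of ringed topoi. For every coefficient system $\cM$ it induces an equivalence
\[
\rho^*:\sC((X'/A)_\prism,\cM)\xrightarrow{\ \simeq\ }\sC((X/A)_{\pr{m}},\cM).
\]
In particular $R\Gamma((X'/A)_\prism,\sF)\simeq R\Gamma((X/A)_{\pr{m}},\rho^*\sF)$ for every abelian sheaf $\sF$.
\end{thm}
\begin{proof}
For $E'$ as in Lemma \ref{lem:surj}, the map $\phi^m:E'/J_{E'}\to E'/IE'$ is an isomorphism. Hence $X(E'/J_{E'})\to X'(E'/IE')$ is bijective, and Lemma \ref{lem:local} applies. Both structure sheaves are given by $(E,x)\mapsto E$.
\end{proof}

\section{The \textit{m}-\textit{q}-crystalline site of an arbitrary formal scheme}

In this section we prove the $q$-analog of Theorem \ref{th:pris}. Give $\Z_p[[q-1]]$ the $\delta$-structure with $\delta(q)=0$, and put $d=[p]_q$.

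\begin{defi}
A \emph{weak $q$-PD pair} $(E,I_E)$ is a bounded prism $(E,dE)$ over $(\Z_p[[q-1]],(d))$ with a closed ideal $I_E\ni q-1$, such that $\phi(I_E)\subseteq dE$ and $I_E$ is stable under
\[
\gamma(y)=\phi(y)/d-\delta(y).
\]
It is a \emph{$q$-PD pair} if in addition
\begin{enumerate}
\item[(T)] $E/(q-1)$ is $p$-torsion free and has finite $(p,d)$-complete Tor-amplitude over $E$.
\end{enumerate}
\end{defi}

These $q$-PD pairs are those of \cite{Li21}. Condition (T) comes from \cite{BS22}, and is omitted in Section 1 of \cite{GLQ22} and in \cite{Li24}. We need two known facts.

\begin{lem}\label{lem:qpd}
\begin{enumerate}
\item Let $(E,I_E)$ be a weak $q$-PD pair and $E\to E'$ a $(p,d)$-completely flat map of bounded prisms. Then $E'$, with the closure $\ol{I_EE'}$, is a weak $q$-PD pair. If $E$ satisfies {\rm (T)}, so does $E'$.
\item For a bounded prism $(E,dE)$, put $N_E=\phi^{-1}(dE)$. Then $(E,N_E)$ is a weak $q$-PD pair.
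\end{enumerate}
\end{lem}
\begin{proof}
For 1, see Lemma 16.5 of \cite{BS22}, Lemma 2.5 of \cite{Li21} and Section 1 of \cite{GLQ22}. Part 2 is Lemma 16.7 of \cite{BS22}: if $\phi(y)=dw$, then $\phi(\gamma(y))=(1-\delta(d))\phi(w)-d^p\delta(w)$, and $\delta(d)\equiv1$ modulo $d$.
\end{proof}

\begin{defi}
Let $(D,I)$ be a $q$-PD pair and $\mathcal Q$ the category of $q$-PD pairs over it. A cover is a family $\{(E,I_E)\to(E_i,\ol{I_EE_i})\}$ whose underlying prisms form a cover. Put $J_E=(\phi^m)^{-1}(I_E)$ and $J=J_D$. For a functor $X$ on $p$-complete $D/J$-algebras, the \emph{$m$-$q$-crystalline site} $(X/D)_{\qc{m}}$ is $\mathcal Q_F$ for $F(E,I_E)=X(E/J_E)$. Using weak pairs throughout gives a site $(X/D)^{\rm w}_{\qc{m}}$. We omit $m$ from the notation when it is $0$.
\end{defi}

Define $X'$ over $D/I$ and $\rho:(X/D)_{\qc{m}}\to(X'/D)_{q\text{-}\mathrm{crys}}$ as in Construction \ref{con:rho}.

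\begin{thm}\label{th:q}
For every $q$-PD pair $(D,I)$, every $m$ and every $X$, the functor $\rho$ induces an equivalence of ringed topoi. For every coefficient system $\cM$ it induces an equivalence
\[
\rho^*:\sC((X'/D)_{q\text{-}\mathrm{crys}},\cM)\xrightarrow{\ \simeq\ }\sC((X/D)_{\qc{m}},\cM).
\]
The same holds for weak pairs.
\end{thm}
\begin{proof}
Given $(E,I_E)$, take $E'$ as in Lemma \ref{lem:surj} and put $I_{E'}=\ol{I_EE'}$. This is a cover by Lemma \ref{lem:qpd}.1. The map $\phi^m:E'/J_{E'}\to E'/I_{E'}$ is an isomorphism, so Lemma \ref{lem:local} applies.
\end{proof}

\section{Comparison of the \textit{m}-prismatic and (\textit{m}$-$1)-\textit{q}-crystalline sites}

In this section we extend statement (3) of the introduction, and then show that it cannot hold for all $X$.

\begin{con}
Let $m\ge1$, let $(D,I)$ be a $q$-PD pair, and let $X$ be defined over $D/(\phi^{m-1})^{-1}(I)$. Let $\widetilde X$ be its base change to the quotient $D/(\phi^m)^{-1}(dD)$, and let $X'$ be the base change of $\widetilde X$ to $D/d$ along $\phi^m$. Since $I_E\subseteq N_E$, the ring $E/(\phi^m)^{-1}(dE)$ is a quotient of $E/(\phi^{m-1})^{-1}(I_E)$. So forgetting $I_E$ defines a functor
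\[
\alpha:(X/D)_{\qc{(m-1)}}\to(\widetilde X/D)_{\pr{m}},
\]
and similarly a functor $\alpha^{\rm w}$ on the weak site. Write the target as $\cP_F$, as in Definition \ref{def:pris}. Let $\cP^\circ\subseteq\cP$ be the full subcategory of prisms satisfying (T). It is stable under covers by Lemma \ref{lem:qpd}. Fix a coefficient system $\cM$ on $\cP$.
\end{con}

The next proposition is due to Gros, Le Stum and Quir\'os for weak pairs and $m=1$ (Section 1 of \cite{GLQ22}), and their argument works in general.

\begin{prop}\label{pr:adj}
For every $X$, the functors $\alpha^{\rm w}:(X/D)^{\rm w}_{\qc{(m-1)}}\to\cP_F$ and $\alpha:(X/D)_{\qc{(m-1)}}\to\cP^\circ_F$ induce equivalences on $\cM$-crystals and preserve the cohomology of crystals of complete modules.
\end{prop}
\begin{proof}
In both cases $\beta(E,x)=(E,N_E,x)$ is a right adjoint. The counit is the identity, and the unit is the identity on underlying rings. Hence $\beta^*$ is a quasi-inverse on crystals. Restriction along a left adjoint preserves derived limits, so Remark \ref{rem:conv}.3 gives the claim about cohomology.
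\end{proof}

We use two results on quasi-syntomic algebras in the sense of \cite{BMS19}. Let $(E,dE)$ be a bounded prism.
\begin{enumerate}[label=(\alph*)]
\item If $E/d\to R$ is a quasi-syntomic cover, there is a cover $E\to E'$ such that $E/d\to E'/d$ factors through $R$ (Proposition 7.11 of \cite{BS22}).
\item Let $S$ be a quasi-syntomic $E/d$-algebra which is \emph{large}, that is, a quotient of some $(E/d)[x_i^{1/p^\infty}]^\wedge$. Then $(S/E)_\prism$ has an initial object, which is $(p,d)$-completely flat over $E$ (Definition 15.1 and Theorem 15.2 of \cite{BS22}).
\end{enumerate}

\begin{thm}\label{th:mm1}
Assume either that $q=1$ in $D$, or that $X'$ is a quasi-syntomic formal scheme over $D/d$. Then
\[
\alpha^*:\sC((\widetilde X/D)_{\pr{m}},\cM)\to\sC((X/D)_{\qc{(m-1)}},\cM)
\]
is an equivalence, and it preserves the cohomology of crystals of complete modules.
\end{thm}

The second assumption holds, for example, if $X$ is syntomic over its base modulo every power of $p$.

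\begin{proof}
By Proposition \ref{pr:adj} it suffices to compare $\cP_F$ with $\cP^\circ_F$. If $q=1$, then $d=p$ and $\cP^\circ=\cP$.

For the other case, put $h_Y(E)=Y(E/d)$ for a formal scheme $Y$ over $D/d$. Call $Y$ \emph{good} if restriction from $\cP_{h_Y}$ to $\cP^\circ_{h_Y}$ is an equivalence on crystals and preserves cohomology. The proof of Theorem \ref{th:pris} applies to both $\cP$ and $\cP^\circ$ and lets us replace $F$ by $h_{X'}$. So we must show that every quasi-syntomic $Y$ is good.

The functor $Y\mapsto h_Y$ preserves fiber products. By (a), it takes quasi-syntomic covers to locally surjective families, on $\cP$ and on $\cP^\circ$. Hence $Y$ is good if it has such a cover all of whose iterated fiber products are good.

If $Y=\Spf S$ with $S$ large, then $h_Y$ is represented by a prism flat over $D$, by (b). This prism lies in $\cP^\circ$, so $Y$ is good. If $Y=\Spf R$, adjoin compatible $p$-power roots of all elements of $R$ and complete. This gives a quasi-syntomic cover whose \v{C}ech nerve consists of large algebras, so $Y$ is good. Affine open covers now give the separated case, and then the general case.
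\end{proof}

The following examples show that neither a condition on the cotangent complex alone nor flatness alone suffices.

\begin{prop}\label{pr:counter}
Let $(D,I)=(\Z_p[[q-1]],(q-1))$ and $m=1$, so that $\widetilde X=X$. Let
\[
X=\Spec\Fp\qquad\text{or}\qquad X=\Spf\Z_p[x_0,\dots,x_p]/(x_0^p,\dots,x_p^p,\ x_0x_1\cdots x_p).
\]
Then $\alpha^*$ is not fully faithful, even on crystals killed by $(p,q-1)$.
\end{prop}
\begin{proof}
Put $t=q-1$. To each object $E$ of $(X/D)_{\pr{1}}$ we attach an ideal $\mathfrak k_E\subseteq E/(p,t)$, compatibly with base change, which is zero if $E$ satisfies (T) and is nonzero for some object $E_0$. Then the quotient by $\mathfrak k_E$ is a map of crystals which is not an isomorphism, but which $\alpha^*$ takes to an isomorphism.

\emph{The first example.} An object is a prism $E$ with $p\in dE$. Let $\mathfrak k_E$ be generated by $u=p/d-1$. Since $du=p-d\in tE$, we have $pu\in tE$. So (T) forces $\mathfrak k_E=0$. Let $E_0\subseteq\mathbf Q_p[t]/(t^p)$ be the subring with $\Z_p$-basis $1,t,\dots,t^{p-2},v$, where $v=t^{p-1}/p$. As $\phi(t)\in ptE_0$, we have $\phi(v)\in pE_0$, while $v^2=0$. So $E_0$ is a $\delta$-$D$-algebra. The element $d/p\equiv1+v \pmod{tE_0}$ is a unit. Thus $E_0$ is an object, and $u\equiv-v\ne0$ in $E_0/(p,t)$.

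\emph{The second example.} Put $f=x_0\cdots x_p$ and $g_i=x_i^p$. For an object $(E,x)$ and a lift $a\in E^{p+1}$ of $x\in X(E/N_E)$, set
\[
u(a)=\gamma(\gamma(f(a)))-\prod_{i=0}^p\gamma(g_i(a)).
\]
We have $p\gamma(y)\equiv y^p$ modulo $t$ for $y\in N_E$, and $f^{p^2}=\prod g_i^p$. Hence $p^{p+1}u(a)\in tE$.

The prism $D^+=D\{\xi_i,\phi(\xi_i)/d\}^\wedge_{0\le i\le p}$ is $(p,d)$-completely flat over $D$ (Proposition 3.13 of \cite{BS22}). The prism $E^+=E\widehat\otimes_DD^+$, with the element $a+\xi$, represents the lifts of $x$ to prisms over $E$. So this pair is independent of $a$ and commutes with base change. Since $D/(p,t)$ is a field, $E^+/(p,t)$ is free over $E/(p,t)$. Let $\mathfrak k_E$ be generated by the coordinates of $u(a+\xi)$ in any basis. This commutes with base change. If $E$ satisfies (T), so does $E^+$, and then $\mathfrak k_E=0$. Setting $\xi=0$ shows that $\mathfrak k_E\ne0$ if $u(a)\notin(p,t)E$.

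To construct $E_0$, extend $\phi$ to $\mathrm{Frac}(D)[x_0,\dots,x_p]$ by $\phi(x_i)=x_i^p$. Let $B$ be the $D[x_0,\dots,x_p]$-subalgebra generated by the elements $y^n/[n]_q!$ for $y\in\{f,g_0,\dots,g_p\}$. The Frobenius and the $p$-th power of such an element are the multiples of $y^{pn}/[pn]_q!$ by $[pn]_q!/\phi([n]_q!)$ and by $[pn]_q!/([n]_q!)^p$. These two factors lie in $D$ and agree in the domain $D/p$. So $B$ is a $\delta$-ring. Let $E_0$ be its quotient by the part of total degree greater than $p^2(p+1)$. This is a finite torsion free $\delta$-$D$-algebra, hence a bounded prism, and $f,g_i\in N_{E_0}$.

Consider the part of $E_0$ with the multidegree of $\mu=f^{p^2}$. It is spanned by the elements $\mu/([n]_q!\prod_i[n_i]_q!)$ with $n+pn_i\le p^2$ for all $i$. If $n>0$, all $[n_i]_q!$ are units. So this part is generated by
\[
e_1=\mu/(d^p\phi(d)),\qquad e_2=\mu/d^{p+1}.
\]
It is isomorphic to the non-principal ideal $(d,\phi(d))=(d,p)$ of $D$, so $e_1$ and $e_2$ are linearly independent modulo $(p,t)$. A direct computation gives
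\[
u(x_0,\dots,x_p)=(d^{p-1}+\delta(d))e_1-e_2\notin(p,t)E_0.\qedhere
\]
\end{proof}

\section{Ramified bases}

In this section we define the theory over a base with no Frobenius lift and compare it with Berthelot's. Let $V$ be a $p$-torsion free $p$-complete ring, and put $V_n=V/p^n$. Fix ideals $p\in\fb\subseteq\fa$ such that $\fb$ is a PD ideal and $v^{p^m}\in\fb$ for all $v\in\fa$. Thus $(V,\fa,\fb)$ is an $m$-PD ring.

Let $X$ be a scheme over $V/\fa$. We use the $m$-crystalline site $(X/V_n)_{\cy{m}}$ in the form given in Definition 4.3 of \cite{Li21}. An object is an $m$-PD ring $(T,J_T,I_T)$ over $(V,\fa,\fb)$ with $p^nT=0$, together with a point of $X(T/J_T)$. Here $I_T\subseteq J_T$, the ideal $I_T$ has divided powers $\gamma_j$, and $y^{p^m}\in I_T$ for $y\in J_T$. Covers are flat covers with the extended ideals. We write $\sC^{\rm qcoh}$ for the category of crystals of modules.

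From now on $q=1$, so that $N_E=\phi^{-1}(pE)=\{z:z^p\in pE\}$.

\begin{lem}\label{lem:witt}
Let $E$ be a $p$-torsion free $\delta$-ring.
\begin{enumerate}
\item $N_E$ is a PD ideal. For any elements $z_i\in E$, the ring $E[z_i^j/j!]_{i,j}\subseteq E[1/p]$ is a $\delta$-subring.
\item Let $A=W(V)$ and let $\theta:A\to V$ be the projection. Then $(A,pA)$ is a bounded prism and $\theta^{-1}(\fb)\subseteq N_A$.
\end{enumerate}
\end{lem}
\begin{proof}
By Section 2.5 of \cite{BS22}, the ring $G=\Z_{(p)}\{x\}[x^j/j!]_j$ is the $\delta$-ring $\Z_{(p)}\{x,\phi(x)/p\}$. This gives the second claim of 1, and shows that $z^j/j!\in E$ for $z\in N_E$. For $j\ge1$, the element $(z^j/j!)^p$ is an integer multiple of $p\,z^{pj}/(pj)!$, so $z^j/j!\in N_E$.

Each $W_n(V)$ is a successive extension of copies of $V$, so $A$ is $p$-torsion free and $p$-complete. Frobenius composed with Verschiebung is $p$, so $\ker\theta\subseteq N_A$. For $b\in\fb$ there is a ring map $G\to V$ with $x\mapsto b$ and $\delta^i(x)\mapsto0$ for $i\ge1$. Since $W$ is right adjoint to the forgetful functor from $\delta$-rings \cite{Joy85}, this map lifts to $G\to A$. The image of $x$ is a lift of $b$ lying in $N_A$.
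\end{proof}

\begin{con}\label{con:nu}
Let $\theta:A\to V$ be a surjective ring map from a $p$-torsion free $p$-complete $\delta$-ring such that $\theta^{-1}(\fb)\subseteq N_A$. By Lemma \ref{lem:witt}, \emph{we can always take $A=W(V)$}. If $V$ is a $\delta$-ring, we can also take $A=V$. For a bounded prism $E$ over $(A,pA)$, put
\[
J_E=(\phi^{m+1})^{-1}(pE)=\{y\in E:y^{p^m}\in N_E\}.
\]
Then $\theta^{-1}(\fa)\subseteq J_A$, so $A/J_A$ is a quotient of $V/\fa$. Let $\widetilde X$ be the base change of $X$ to it.

We define the \emph{$(m+1)$-prismatic site of $X$ over $V_n$} to be $(\widetilde X/A)_{\pr{(m+1)}}$ with the structure sheaf $E\mapsto E\otimes_AV_n$. Its crystals are the $\cM_n$-crystals, where $\cM_n(E)$ is the category of $E\otimes_AV_n$-modules. This is a coefficient system by flat descent. So Theorem \ref{th:pris} gives, for every $X$, the Frobenius descent
\[
\sC((\widetilde X/A)_{\pr{(m+1)}},\cM_n)\simeq\sC((X'/A)_\prism,\cM_n),\qquad X'=\widetilde X\otimes_{A/J_A,\phi^{m+1}}A/p .
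\]
By Theorem \ref{th:mm1}, these are also the $\cM_n$-crystals on the $m$-$q$-crystalline site of $\widetilde X$ over $(A,N_A)$.

As $V$ is $p$-torsion free, $\ker\theta$ is a PD subideal of $N_A$. Hence the kernel of $E\to T=E\otimes_AV_n$ is a PD subideal of $N_E$. So $(T,J_ET,N_ET)$ is an $m$-PD ring over $(V,\fa,\fb)$, with $T/J_ET=E/J_E$. This defines a functor
\[
\nu_n:(\widetilde X/A)_{\pr{(m+1)}}\to(X/V_n)_{\cy{m}}.
\]
\end{con}

We recall some facts on PD envelopes. For a ring $T$, let $\Exp(T)$ be the group of series $\epsilon\in1+\tau T[[\tau]]$ with $\epsilon(\tau+\tau')=\epsilon(\tau)\epsilon(\tau')$. It is a $T$-module by $(a\cdot\epsilon)(\tau)=\epsilon(a\tau)$.

\begin{lem}\label{lem:pd}
Let $(B,\fb)$ be a PD ring, $K\supseteq\fb$ an ideal, and $\cD$ the PD envelope of $K$ compatible with $\fb$.
\begin{enumerate}
\item The $B$-algebra maps $\cD\to T$ correspond to the $B$-linear maps $\epsilon:K\to\Exp(T)$ such that $\epsilon(g)\equiv1+g\tau$ modulo $\tau^2$ for $g\in K$, and $\epsilon(b)=\sum\gamma_j(b)\tau^j$ for $b\in\fb$. The image of $\gamma_j(g)$ is the coefficient of $\tau^j$ in $\epsilon(g)$.
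\item If $K=\fb+(z_1,\dots,z_r)$ and $z$ is Koszul-regular in $B/\fb$, then $\cD=B\langle Z_1,\dots,Z_r\rangle/(Z_i-z_i)$.
\item If $(B,\fb)\to(B',\fb')$ is a PD map and $B/\fb\to B'/\fb'$ is flat, then $\cD\otimes_BB'$ is the PD envelope of $KB'+\fb'$ compatible with $\fb'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is the construction of $\cD$ as a quotient of $\Gamma_B(K)$ (Theorem 3.19 and Appendix A of \cite{BO78}), and 3 is Tag 07HE of \cite{Sta}. In 2, the kernel of $\fb\oplus B^r\to K$ is generated by the trivial relations $g\cdot g'=g'\cdot g$ between the $z_i$ and the elements of $\fb$. These impose no condition on $\epsilon$. Indeed, if $\epsilon=\sum u_j\tau^j$ and $\epsilon'=\sum u'_j\tau^j$ lie in $\Exp(T)$, then $u_1\cdot\epsilon'=\sum j!\,u_ju'_j\tau^j=u'_1\cdot\epsilon$. So 2 follows from 1.
\end{proof}

\begin{thm}\label{th:ram}
Let $X$ be syntomic over $V/\fa$. For every $n\ge1$, the functor
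\[
\nu_n^*:\sC^{\rm qcoh}((X/V_n)_{\cy{m}})\to\sC((\widetilde X/A)_{\pr{(m+1)}},\cM_n)
\]
is an equivalence and preserves cohomology.
\end{thm}
\begin{proof}
Both sides satisfy descent for open covers of $X$. A syntomic scheme is covered by relative global complete intersections (Tag 00SY of \cite{Sta}), and these are stable under passing to principal opens. So we may assume that
\[
X=\Spec\,(V/\fa)[x_1,\dots,x_l]/(y_1,\dots,y_r),\qquad y_i\in A[x],
\]
with all nonempty fibers of dimension $l-r$. Put $z_i=y_i^{p^m}$. Let $P=A\{x\}$ be the free $\delta$-algebra. As a ring it is $A[x,x']$, where $x'$ denotes the variables $\delta^j(x_i)$ with $j\ge1$.

For a prism $E$, let $U(E)$ be the set of $\delta$-$A$-algebra maps $P\to E$ sending each $y_i$ into $J_E$, that is, each $z_i$ into $N_E$. By Lemma \ref{lem:witt}.1, $U$ is represented by the $p$-completion $S$ of $P[z_i^j/j!]\subseteq P[1/p]$. For an $m$-PD ring $T$ over $V_n$, let $U'(T)$ be the set of $A$-algebra maps $P\to T$ sending each $y_i$ into $J_T$. It is represented by the PD envelope $S'$ of $(\fb,z)$ in $V_n[x,x']$, with $J_{S'}=I_{S'}+(\fa,y)$. The maps $U(E)\to X(E/J_E)$ and $U'(T)\to X(T/J_T)$ are surjective, and there is a tautological map
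\begin{equation}\label{eq:S}
S'\to\nu_n(S)=S\otimes_AV_n .
\end{equation}
The iterated fiber products of $U$ and of $U'$ over $X$ are the functors of the same kind for the presentations of $X$ with variables $x^{(0)},\dots,x^{(j)}$ and equations $y(x^{(0)})$, $x^{(i)}-x^{(0)}$. These are again relative global complete intersections, and the maps (\ref{eq:S}) form a map of cosimplicial rings. On each side, crystals are descent data over the cosimplicial ring, and the associated complex computes their cohomology. So it suffices to show that (\ref{eq:S}) is an isomorphism of rings.

The surjections from $A/p$ and from $V/\fb$ to $V/\fa$ have nil kernels. Hence any positive powers of $y_1,\dots,y_r$ define relative global complete intersections over these two rings, and so are Koszul-regular there (Tag 00SW of \cite{Sta}). Put $C=A[x]\langle Z\rangle/(Z_i-z_i)$. Lemma \ref{lem:pd}.2 gives $S'=C[x']\otimes_AV_n$.

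On the other hand, $C=H_0(L)$ for $L=A[x]\otimes^L_{\Z_p[Z]}\Z_p\langle Z\rangle$. Since $\Fp\langle Z\rangle$ is free over $\Fp[Z]/(Z_1^p,\dots,Z_r^p)$, the complex $L\otimes^L\Fp$ is a direct sum of Koszul complexes of $z_1^p,\dots,z_r^p$ on $(A/p)[x]$. So $H_1(L\otimes^L\Fp)=0$, and $C$ is $p$-torsion free. As $C[1/p]=A[1/p][x]$, we get $C=A[x][z_i^j/j!]$. Therefore $S\otimes_AV_n=C[x']\otimes_AV_n$ as well, and (\ref{eq:S}) is the identity of this ring.
\end{proof}

\begin{rem}
Lemma \ref{lem:local} also removes smoothness from Berthelot's Frobenius descent in the form of Corollary 4.21 of \cite{Li21}. Enlarging $J_T$ to $\{y:y^{p^m}\in I_T\}$ does not change the crystals, by the argument of Proposition \ref{pr:adj}. After this change, the $p^m$-th power map $T/J_T\to T/I_T$ is bijective whenever every element of $T$ is a $p$-th power. Every $T$ has a faithfully flat extension of this kind, and divided powers extend along flat maps (Corollary 3.22 of \cite{BO78}).
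\end{rem}

\section{Necessity of the complete intersection condition}

In this section we prove a converse to Theorem \ref{th:ram}. Let $V$ be a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$, perfect residue field $k$ and ramification index $e$. Choose $m$ with $e\le p^m(p-1)$. Then $\fa=(\pi)$ and $\fb=(\pi^{\lceil e/(p-1)\rceil})$ satisfy the assumptions of Section 4. Take $A=W(V)$. Then $A/J_A=k$ and $\widetilde X=X$.

\begin{thm}\label{th:lci}
For a scheme $X$ locally of finite type over $k$, the following are equivalent.
\begin{enumerate}
\item $X$ is a local complete intersection.
\item $\nu_n^*$ is an equivalence for every $n\ge1$.
\item $\nu_n^*$ reflects isomorphisms for some $n\ge1$.
\end{enumerate}
\end{thm}

Put $P=W(k)[x_1,\dots,x_l]$ and $\ol P=P/p$. For an ideal $K\subseteq\ol P$, let $\cD(K)$ be the PD envelope of its preimage in $P$, compatible with $(p)$. Then $\cD(K)[1/p]=P[1/p]$, and $\ol\cD(K)=\cD(K)/p$ is the PD envelope of $K$ in $\ol P$. For a power $s$ of $p$, let $K^{[s]}$ be the ideal generated by the $s$-th powers of the elements of $K$. Theorem \ref{th:lci} rests on the following result.

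\begin{thm}\label{th:tors}
If every $p$-power torsion element of $\cD(K)$ lies in $p\cD(K)$, then $\ol P/K$ is a local complete intersection.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:lci}]
By Theorem \ref{th:ram} it remains to show that 3 implies 1. Let $T$ be an object of $(X/V_n)_{\cy{m}}$. Zariski locally on $T$, its point of $X$ lies in an affine open $\Spec\ol P/K$. Lifting the coordinates gives a PD map $\cD(K^{[p^m]})\to T$. Let $\mathfrak t_T$ be the ideal generated by the image of the $p$-power torsion.

This ideal is independent of the choices. Indeed, two choices are dominated by the product embedding. By Lemma \ref{lem:pd}.2, the envelope for the product is locally obtained from the envelope for either factor by adjoining variables $\xi_i$ and the divided powers of the $\xi_i^{p^m}$. This extension is flat, and $p$-power torsion commutes with flat base change. So $T\mapsto T/(p,\mathfrak t_T)$ is a crystal.

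If $T=\nu_n(E)$, we can locally choose the map $\cD(K^{[p^m]})\to T$ to factor through the $p$-torsion free ring $E$. Then $\mathfrak t_T=0$. So 3 implies that $T/p\to T/(p,\mathfrak t_T)$ is bijective for all $T$. Apply this to $T=\cD(K^{[p^m]})\otimes_{W(k)}V_1$, which is an object by Lemma \ref{lem:pd}.3. As $k\to V_1$ is faithfully flat, $K^{[p^m]}$ satisfies the hypothesis of Theorem \ref{th:tors}. Finally, the Frobenius of $\ol P$ is flat, so $K$ and $K^{[p^m]}$ have the same height and the same minimal number of generators at each point. Hence $\ol P/K$ is a local complete intersection.
\end{proof}

We now prove Theorem \ref{th:tors}. Assume its hypothesis, and that $K\ne0$. The hypothesis says that $\cD(K)\to\ol\cD(K)$ factors through the image of $\cD(K)$ in $P[1/p]$. So \emph{an identity between elements of $\cD(K)$ which holds in $P[1/p]$ also holds in $\ol\cD(K)$}. By Lemma \ref{lem:pd}.3, this property is preserved by localization and by base change along the flat Frobenius lift $x_i\mapsto x_i^p$ of $P$. In particular it holds for every $K^{[s]}$. Moreover $\ol\cD(K^{[s]})=F_s^*\ol\cD(K)$, where $F_s$ is the $s$-th power map of $\ol P$.

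We first treat the generic points.

\begin{lem}\label{lem:generic}
If $\fp$ is a minimal prime of $K$, of height $h$, then $K_\fp$ is generated by $h$ elements.
\end{lem}
\begin{proof}
Let $O$ be the localization of $P$ at the preimage of $\fp$, with residue field $\kappa$. Let $f_1,\dots,f_r\in O$ lift a minimal set of generators of $K_\fp$, and let $\lambda_i:K_\fp\to\kappa$ be the dual linear forms. By Lemma \ref{lem:pd}.1, the formula
\[
\epsilon(g)=\prod_{i=1}^r\ \sum_{j\ge0}\lambda_i(g)^{pj}\gamma_j(Y_i)\tau^{pj}
\]
defines a map $\ol\cD(K)_\fp\to\kappa\langle Y_1,\dots,Y_r\rangle$. It sends $\gamma_{p\alpha}(f)$ to $\gamma_\alpha(Y)$ for every multi-index $\alpha$. Let $M_n\subseteq O[1/p]$ be the $O$-module spanned by the $f^{p\alpha}/(p\alpha)!$ with $|\alpha|\le n$. By the hypothesis, $M_n$ maps onto a $\kappa$-vector space of dimension $\binom{n+r}r$. So the ideal $\mathfrak c=(pn)!\,M_n$ of $O$ needs at least $\binom{n+r}r$ generators.

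Choose $g_1,\dots,g_h\in(f_1,\dots,f_r)$ such that $p,g_1,\dots,g_h$ is a system of parameters of $O$. The ideal $\mathfrak c$ contains $(pn)!$ and all $f_i^{pn}$, hence all $g_j^{rpn}$. The ring $C=O/(g_1^{rpn},\dots,g_h^{rpn})$ is $p$-torsion free, and $C/\mathfrak cC$ has finite length. The snake lemma for multiplication by $p$ gives
\[
\mathrm{length}(\mathfrak cC/p\mathfrak cC)=\mathrm{length}(C/pC)=(rpn)^h\ell,\qquad \ell=\mathrm{length}(O/(p,g_1,\dots,g_h)).
\]
Therefore $\binom{n+r}r\le h+(rpn)^h\ell$ for all $n\ge1$, and so $r\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tors}]
Let $\fm\supseteq K$ be a maximal ideal, let $f_1,\dots,f_r\in K$ minimally generate $K_\fm$, and let $h$ be the height of $K_\fm$. Suppose that $r>h$. Choose a minimal prime $\fp\subseteq\fm$ of $K$ of height $h$.

\emph{Step 1: choice of generators.} Choose a valuation ring $O_v$ of $\kappa(\fp)$ dominating $\ol P_\fm/\fp$. By Lemma \ref{lem:generic}, $K\otimes\kappa(\fp)$ has dimension $h$. The $O_v$-span of the $f_i$ in it is free and has a basis among the $f_i$, say $f_1,\dots,f_h$. Then $f_1,\dots,f_h$ is a regular sequence in $\ol P_\fp$ generating $K_\fp$, and
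\[
f_i=\sum_{j\le h}b_{ij}f_j\qquad(1\le i\le r),
\]
where the $b_{ij}\in\ol P_\fp$ have residues in $O_v$. In particular $af_{h+1}\in(f_1,\dots,f_h)\ol P$ for some $a\in\ol P\setminus\fp$.

\emph{Step 2: an identity of higher level.} Lift $a$ and the $f_i$ to $P$, so that $af_{h+1}\equiv pc$ modulo $(f_1,\dots,f_h)$ for some $c\in P$. For a power $s>1$ of $p$ we obtain
\[
a^sf_{h+1}^s=p^sc^s+\sum_{j\le h}c_jf_j,\qquad c_j\in P.
\]
Put $w_j=f_j^{s-1}\gamma_{s-1}(f_j^s)$ for $j\le h$, so that $f_jw_j=s\gamma_s(f_j^s)$, and put $w=w_1\cdots w_h$. Multiplying by $s^{-1}\gamma_{s-1}(f_{h+1}^s)\,w$ in $P[1/p]$ gives
\begin{equation}\label{eq:key}
a^sw\,\gamma_s(f_{h+1}^s)=\gamma_{s-1}(f_{h+1}^s)\Big(\frac{p^s}{s}c^sw+\sum_{j\le h}c_j\gamma_s(f_j^s)\prod_{i\le h,\ i\ne j}w_i\Big).
\end{equation}
Both sides come from $\cD(K^{[s]})$, since $s$ divides $p^s$. So (\ref{eq:key}) holds in $\ol\cD(K^{[s]})$.

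\emph{Step 3: deforming the divided powers.} Let $T=\ol\cD(K^{[s]})/\fm^{[s^2]}\ol\cD(K^{[s]})$. By minimality of the $f_i$ and flatness of $F_s$, all relations among the $f_i^s$ in $\ol P_\fm$ have coefficients in $\fm^{[s]}$. Hence
\[
\lambda:K^{[s]}_\fm\to T,\qquad \sum b_if_i^s\mapsto b_{h+1}^s
\]
is well defined. With $\eta^2=0$, the map $g\mapsto1+\eta\lambda(g)\tau^s$ is a $\ol P$-linear map $K^{[s]}\to\Exp(T[\eta])$. Multiply it by $g\mapsto\sum\gamma_j(g)\tau^j$. By Lemma \ref{lem:pd}.1 the product defines a $\ol P$-algebra map $\ol\cD(K^{[s]})\to T[\eta]$. This map adds $\eta$ to $\gamma_s(f_{h+1}^s)$ and does not change the other divided powers in (\ref{eq:key}). Comparing coefficients of $\eta$ gives $a^sw=0$ in $T$. Now $w_j$ is a unit multiple of $f_j^{ps-1}\gamma_{s-p}(f_j^s)$. So, with $u=f_1\cdots f_h$,
\begin{equation}\label{eq:deep}
a^su^{ps-1}\otimes\prod_{j\le h}\gamma_{s-p}(f_j)\ \in\ \fm^{[s^2]}F_s^*\ol\cD(K).
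\end{equation}

\emph{Step 4: a contradiction for large $s$.} Let $\Lambda$ be the local ring $\ol P_\fp/(f_1^p,\dots,f_h^p)$, and let $B\subseteq\Lambda$ be the $\ol P_\fm$-subalgebra generated by the $b_{ij}$. By Lemma \ref{lem:pd}.2, $\ol\cD(K)_\fp$ is free over $\Lambda$ on the elements $\prod_{j\le h}\gamma_{p\alpha_j}(f_j)$. Their $B$-span is a subring containing
\[
\gamma_n(f_i)=\sum_{|\beta|=n}\ \prod_{j\le h}b_{ij}^{\beta_j}\gamma_{\beta_j}(f_j)
\]
for all $n$ and $i$. So it contains the image of $\ol\cD(K)$. Taking the coefficient of $\prod_{j\le h}\gamma_{s-p}(f_j)$ is therefore a $\ol P$-linear map $\ol\cD(K)\to B$. Applying its pullback by $F_s$ to (\ref{eq:deep}), we get
\[
a^su^{ps-1}\otimes1\in F_s^*(\fm^{[s]}B)\subseteq F_s^*B.
\]
The monomials $x^\beta$ with $0\le\beta_i<s$ form a basis of $\ol P$ over itself through $F_s$. Write $u^{ps-1}=\sum_\beta x^\beta u_\beta^s$. Then $au_\beta\in\fm^{[s]}B$ for all $\beta$, and $\deg u_\beta\le p\deg u$. So the images of the $au_\beta$ lie in a finite-dimensional $k$-subspace $H\subseteq B$ which does not depend on $s$.

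Every element of $1+\fm B$ has residue in $O_v^\times$, so is a unit of $\Lambda$ and a nonzerodivisor of $B$. As $B$ is Noetherian, Krull's theorem gives $\bigcap_n\fm^nB=0$. Hence $H\cap\fm^{[s]}B=0$ for large $s$. For such $s$, all $u_\beta$ vanish in $\Lambda$, and thus
\[
(f_1\cdots f_h)^{ps-1}\in(f_1^{ps},\dots,f_h^{ps})\ol P_\fp .
\]
This is impossible for a regular sequence in the maximal ideal of $\ol P_\fp$. So $r=h$.
\end{proof}

\section{Relation to the results of Gros--Le Stum--Quir\'os, Yu and Lau}

In this section we compare our results with the closest earlier ones and record the sources of the ideas used.

Following Oyama \cite{Oya17} and Xu \cite{Xu19}, Li proves that $\rho$ is locally essentially surjective by means of the flat Frobenius of a free $\delta$-ring. Lemma \ref{lem:surj} has the same input, and is a completed form of Corollary 2.12 of \cite{BS22}. Viewing a cohomology theory through the sheaf of rings on which $X$ is evaluated is an idea of Drinfeld \cite{Dri20} and Bhatt--Lurie \cite{BL22}. So is the use of Witt vectors to reach rings with no Frobenius lift.

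The Cartier transform of Gros, Le Stum and Quir\'os is the functor $\rho\circ\alpha^{\rm w}$ for $m=1$. They prove in Section 1 of \cite{GLQ22} that it is an equivalence on finite locally free crystals, compatible with cohomology, when $X$ is smooth. Theorem \ref{th:pris} and Proposition \ref{pr:adj} give this for every $X$ and for all crystals of complete modules. Proposition \ref{pr:counter} shows that condition (T), which is harmless for smooth $X$, changes the theory for some singular $X$.

For $m=0$ and $A=V$, Theorems \ref{th:pris} and \ref{th:ram} give a comparison of crystalline and prismatic crystals that is already known: see Yu \cite{Yu24} for local complete intersections, Ogus \cite{Ogu22} for smooth schemes, and Example 4.7 of \cite{BS23} and \cite{GR22} for quasi-syntomic $\Fp$-schemes. The contribution of Section 4 is the extension to all levels and to bases with no Frobenius lift.

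Lau (Section 4 of \cite{Lau18}) calls a scheme \emph{PD torsion free} if its completed PD envelopes are $p$-torsion free, and shows that this includes the local complete intersections considered here. An example with torsion goes back to Berthelot and Ogus \cite{BO83}. If the completion of $\cD(K)$ is $p$-torsion free, then the hypothesis of Theorem \ref{th:tors} holds. So a scheme of finite type over a perfect field is PD torsion free exactly when it is a local complete intersection. Two devices in our proof are borrowed. Modifying divided powers by Frobenius-linear maps is classical, and underlies the torsor structure on PD envelopes described by Ogus \cite{Ogu25}. The degree bound on the $u_\beta$ is an argument of \`Alvarez Montaner, Blickle and Lyubeznik \cite{ABL05}.

\end{document}
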